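\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{A zero-one law for the capacity of an arbitrary feasible set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a compact set, and impose random constraints $\ip{a_i}{\sigma}\in E_i$ on its points one at a time. The \emph{capacity} $T$ is the number of constraints that can be satisfied together. For Gaussian $a_i$ and nondegenerate closed sets $E_i$, we prove that
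\[
1+\E T\asymp 1+w(Q)^2,\qquad \Var T\lesssim 1+w(Q)^2,
\]
with Bernstein tails, where $w(Q)$ is the Gaussian width. The constants do not depend on $Q$ or on the dimension, and no convexity, discreteness or symmetry is assumed. So the threshold is sharp whenever the capacity diverges, and the bound on its window is optimal. When $Q$ consists of unit vectors with nonnegative inner products, we also locate the threshold between optimal constants: for half-spaces it lies between $w(Q)^2/(2\log 2)$ and $2w(Q)^2$.

For Rademacher and other bounded entries, the variance bound holds with an extra factor of about $\log N$, and this factor is necessary. The same method gives a sharp threshold for every monotone property of a system of homogeneous Gaussian inequalities, and for tree networks with an arbitrary set of admissible weights.
\end{abstract}

\maketitle

\section{Introduction}

How many labelled patterns can a neuron with restricted weights store? How many random side constraints can be placed on the Hamilton cycles of a graph before none is left? How many random vectors can one signing balance? Each of these is a case of the following problem.
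\begin{quote}
\textit{Impose random linear constraints on a set $Q$, one after another. When does the last point of $Q$ disappear?}
\end{quote}

\begin{definition}[Capacity]
Let $Q$ be a nonempty compact subset of the Euclidean unit ball of $\R^N$, and let $E_1,E_2,\dots$ be closed subsets of $\R$. Let $a_1,a_2,\dots\in\R^N$ be i.i.d.\ random vectors, standard Gaussian unless stated otherwise. The \emph{capacity} is
\[
T:=\max\{m\ge0:\ \text{some }\sigma\in Q\text{ has }\ip{a_i}{\sigma}\in E_i\text{ for all }i\le m\}.
\]
\end{definition}

Altschuler \cite{Alt} introduced random feasibility problems with a general feasible set $Q$ and studied their \emph{margin}, the distance to feasibility with $M$ constraints. He proved that the $\ell^\infty$-margin has variance $O(1/\log M)$ if the constraints are permutation symmetric. The margin does not see exact feasibility, since a small margin need not be zero, and \cite{Alt} points out that thresholds for the margin and for the capacity are hard to compare.

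Sharp thresholds for the capacity have been proved one family of sets at a time. Convex problems are handled by integral geometry and Gaussian duality \cite{Wen,Cov,ALMT,Sto}. For the discrete cube, the theorems of Xu \cite{Xu} and Nakajima and Sun \cite{NS} give a window of $o(N)$ constraints. We prove a zero-one law that holds for all $Q$ and has an optimal window.

\subsection{Main Results}
The Gaussian width of a set $S$ is $w(S):=\E\sup_{\sigma\in S}\ip g\sigma$, where $g$ is a standard Gaussian vector. Our hypothesis says that each point of $Q$ has a fair chance to satisfy a constraint, and a fair chance to violate it visibly.

\begin{definition}
For $\theta\in(0,1)$, the problem is \emph{$\theta$-nondegenerate} if, for every $i$ and every $\sigma\in Q$,
\begin{align}
\PP\big(\ip{a_i}\sigma\in E_i\big)&\ge\theta,\tag{S}\label{S}\\
\E\min\big\{1,\dist(\ip{a_i}\sigma,E_i)\big\}&\ge\theta.\tag{V}\label{V}
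\end{align}
\end{definition}

Suppose that $Q$ lies on the unit sphere and every $E_i$ equals $E$. Then this holds, with $\theta$ depending only on $E$, as soon as $E\ne\R$ and $E$ has positive measure.

\begin{theorem}[Main result: zero-one law for the capacity]\label{thm:main}
There are $c,C>0$, depending only on $\theta$, such that every $\theta$-nondegenerate Gaussian problem satisfies the following. With $w=w(Q)$,
\[
c(1+w^2)\le 1+\E T\le C(1+w^2),\qquad \Var T\le C(1+w^2),
\]
and for all $t\ge0$,
\[
\PP\big(|T-\E T|\ge t\big)\le 2\exp\Big(-\frac{c\,t^2}{1+w^2+t}\Big).
\]
\end{theorem}

Thus $T/\E T\to1$ in probability whenever $\E T\to\infty$, and the critical window contains $O(\sqrt{\E T})$ constraints. This order cannot be improved. For $Q=S^{N-1}$ and $E_i=[0,\infty)$, Wendel's formula \cite{Wen} shows that $T$ is negative binomial with mean and variance $2N$.

The lower bound on $\E T$ comes from a statement about arbitrary targets. It says that $w(Q)^2$ can serve as an entropy for $Q$ in the first moment heuristic, and that the heuristic then gives a true sufficient condition for feasibility.

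\begin{theorem}[Wide sets hit every large target]\label{thm:hit}
There are universal constants $c_0>0$ and $C_0\ge0$ with the following property. Let $Q$ be a compact subset of the unit ball with $0\notin Q$, and let $A$ be an $m\times N$ standard Gaussian matrix. Let $r\ge0$, and let $B\subset\R^m$ be a Borel set with $\PP(A\sigma\in B)\ge e^{-r^2/2}$ for every $\sigma\in Q$. Then
\[
\PP(AQ\cap B=\emptyset)\le\exp\Big(-\tfrac12\big(c_0w(Q)-C_0-r\big)_+^2\Big).
\]
If $Q$ consists of unit vectors with nonnegative inner products, one may take $c_0=1$ and $C_0=0$.
\end{theorem}

The last assertion follows directly from Neeman's multidimensional form \cite{Nee} of Borell's noise stability theorem \cite{Bor}. The general case needs an extension of Neeman's inequality to correlations of both signs, which is Proposition~\ref{prop:compare}.

Next we turn to Rademacher matrices, whose study is proposed in \cite[Q3]{Alt}.

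\begin{theorem}[Bounded entries]\label{thm:bounded}
Let $N\ge16$. Suppose that the coordinates of $a_i$ are independent, have mean zero and variance one, and are bounded by $K$ in absolute value. Assume \eqref{V}, and assume that each $E_i$ contains an interval of length $\theta$ centered in $[-1/\theta,1/\theta]$. Then, with $C=C(\theta,K)$,
\[
\Var T\le C(1+\E T)\log^2N .
\]
If the $E_i$ are all equal, $\log^2N$ may be replaced by $\log N\,(\log\log N)^3$.
\end{theorem}

\begin{remark}[The logarithm is necessary]
Take Rademacher entries and $E_i=[0,\infty)$. Let $h\to\infty$ with $2^h=o(\log N)$. Let $Q$ consist of the vectors $(\mathbf 1_{[h]}+\mathbf 1_J)/\sqrt{2h-1}$, where $J\subset[N]\setminus[h]$ and $|J|=h-1$. Condition \eqref{V} holds by the Paley--Zygmund inequality. A row that begins with $h$ entries $-1$ excludes all of $Q$. On the other hand, with high probability $h-1$ of the later columns equal $+1$ throughout the first $\frac12\log_2N$ rows. The corresponding point of $Q$ satisfies each of these rows that does not begin in that way. Hence $T/2^h$ converges to an exponential variable. So the threshold can be coarse at any scale $o(\log N)$.
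\end{remark}

For homogeneous inequalities, the property under study need not be existential. Put
\[
\mathcal C_m:=\{x\in\R^N:\ip{a_i}x\ge0\text{ for all }i\le m\}.
\]
Call a family $\mathcal P$ of polyhedral cones \emph{monotone} if it contains $\{0\}$, does not contain $\R^N$, and contains all polyhedral subcones of its members. We assume that the events $\{\mathcal C_m\in\mathcal P\}$ are Borel.

\begin{theorem}[All monotone properties of Gaussian cones]\label{thm:cone}
Let $\mathcal P$ be monotone, and let $T$ be the largest $m$ with $\mathcal C_m\notin\mathcal P$. Then, with a universal constant $c>0$,
\begin{equation}\label{eq:tail}
\PP\big(|T-\E T|\ge t\big)\le2\exp\Big(-\frac{c\,t^2}{1+\E T+t}\Big)\qquad(t\ge0).
\end{equation}
\end{theorem}

Examples include having Gaussian measure at most $v$, having angular diameter at most $\varphi$, and missing at least one member of a given family of subsets of the sphere. A further result, on multilayer networks, is stated in Section~\ref{sec:networks}.

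All the concentration results follow from one principle: \emph{a single constraint rarely destroys a solution set that can survive many}. In the Gaussian case, a set of small width is destroyed by a few constraints, and a set of large width almost never fails a single one. Proposition~\ref{prop:engine} turns this dichotomy into concentration.

Its martingale is the one used by Aldous \cite{Ald} for increasing set-valued processes. Exchanging one constraint for several others goes back to Friedgut \cite{Fri} and, for perceptrons, to Talagrand \cite{Tal}. The recent work on the satisfiability conjecture by Carenini \cite{Car} and OpenAI \cite{OAI1} bounds the scaling window of random $k$-SAT. In particular, \cite{OAI1} controls the variance through the delay caused by deleting one clause (see the exposition \cite{Gam}), and we use the same idea. The new ingredients here are the estimates for one constraint on an arbitrary set, which do not involve counting its points.

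\subsection{Future Directions}
Our results concern product constraints, and they do not assert that $\E T/N$ converges in any given model. We leave the following questions open.
\begin{itemize}
\item[Q1.] Does the lower bound of Corollary~\ref{cor:constants} hold when negative inner products are allowed?
\item[Q2.] For which weight sets does Theorem~\ref{thm:tree} extend to hidden units that share their inputs?
\item[Q3.] What can be said for heavy-tailed entries, or for matrices with independent columns and dependent rows?
\end{itemize}

\subsection{Notation}
We write $\gamma$ for standard Gaussian measure in any dimension, $\Phi$ for the normal distribution function, and $|\cdot|$ for the Euclidean norm. The symbols $\eps_j$ denote independent uniform signs, and $\beta(S):=\E\sup_{\sigma\in S}\ip\eps\sigma$ is the Bernoulli width. For $J\subset[N]$, $\sigma_J$ is the restriction of $\sigma$ to $J$, and $S_J:=\{\sigma_J:\sigma\in S\}$. The constants $c,C$ may change from line to line. They depend only on the parameters named in the statement being proved.

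\section{Applications and Previous Works}

\subsection{Random Integer Programming}
The conic theory of Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} locates the feasibility threshold of random convex programs near a squared Gaussian width. Altschuler, Ascoli and Perkins \cite{AAP} study the threshold and critical window for integer points in a model of random polytopes. For a general nonconvex set, Gordon's theorem \cite{Gor} gives an upper bound on the capacity (see also \cite{Sto}). Theorem~\ref{thm:hit} supplies a lower bound. Its sharp form applies to any set of nonnegative unit vectors, for example the normalized indicators of the matchings, tours or spanning trees of a graph.

\begin{corollary}[Location of the threshold]\label{cor:constants}
Fix a closed set $E\neq\R$ of positive measure, and let $E_i=E$. Consider sets $Q$ of unit vectors with nonnegative inner products and with $w=w(Q)\to\infty$. With high probability,
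\[
(1-o(1))\,\frac{w^2}{2\log(1/\gamma(E))}\le T\le(1+o(1))\,\frac{w^2}{\E\dist(g_1,E)^2}.
\]
\end{corollary}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:hit} with $B=E^m$ and $r^2=2m\log(1/\gamma(E))$. For the upper bound, Gordon's min-max theorem gives
\[
\E\min_{\sigma\in Q}\dist(A\sigma,E^m)\ge\E\dist(g,E^m)-w.
\]
The first term on the right is $(1+o(1))\big(m\,\E\dist(g_1,E)^2\big)^{1/2}$. The minimum on the left is a $1$-Lipschitz function of $A$, so Gaussian concentration finishes the proof.
\end{proof}

An orthonormal set attains the lower bound, since then $w^2\sim2\log N$ and $T\sim\log N/\log(1/\gamma(E))$. For $E=[0,\infty)$, the upper constant $2$ is approached by $Q=\{\sqrt{1-\delta^2}\,e_1+\delta e_j:2\le j\le N\}$. Indeed $w^2\sim2\delta^2\log N$, and conditioning on the first column gives $T\sim\log N/I_\delta$, where $I_\delta=-\E\log\Phi(\sqrt{1-\delta^2}\,g_1/\delta)$. As $\delta\to0$ we have $I_\delta\sim1/(4\delta^2)$.

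The corollary also bounds the gap between an integer program and its linear relaxation. Let $E=[\kappa,\infty)$ with $\kappa>0$. If a point of $\conv Q$ satisfies $m$ constraints, then averaging them gives $\sup_{\sigma\in Q}\ip{m^{-1/2}\sum_ia_i}\sigma\ge\kappa\sqrt m$. So $\conv Q$ has capacity at most $(1+o(1))w^2/\kappa^2$. Therefore, with high probability,
\[
\frac{T(Q)}{T(\conv Q)}\ge\frac{\kappa^2}{2\log(1/\Phi(-\kappa))}-o(1).
\]
The right side is independent of the combinatorial family, and its main term tends to $1$ as $\kappa\to\infty$.

\subsection{Combinatorial Discrepancy}
Let $Q$ be the normalized cube and $E_i=[-\kappa,\kappa]$. Then $T$ is the number of random rows that can be balanced to within $\kappa$. Moment methods give its sharp threshold \cite{PX,ALS} and a window of bounded size \cite{SS}, which is smaller than our general bound. These methods depend on the structure of the cube. Theorems~\ref{thm:main} and~\ref{thm:bounded} apply to any prescribed family of signings.

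Theorem~\ref{thm:hit} also gives a discrepancy bound for every such family. Let $Q\subset S^{N-1}$ and let $A$ have $M$ rows, with $w(Q)^2\ge CM$. Taking $B=[-\kappa,\kappa]^M$ and using $\gamma([-\kappa,\kappa])\ge\kappa/3$ for $\kappa\le1$, we obtain
\[
\min_{\sigma\in Q}\|A\sigma\|_\infty\le3\exp\big(-c\,w(Q)^2/M\big)
\]
with probability at least $1-\exp(-c\,w(Q)^2)$.

\subsection{Perceptron Models}
The closest earlier theorems are those of Xu \cite{Xu} and Nakajima and Sun \cite{NS} for the cube. The latter allows all subgaussian entries and also proves universality, which we do not address. The Krauth--M\'ezard value of the binary capacity is now established \cite{DS,Hua,Shm}, and the positive temperature free energies of the Ising and spherical models have been determined \cite{OAI2}.

For any fixed closed $E\neq\R$ of positive measure, Theorem~\ref{thm:main} gives a window of $O(\sqrt N)$ constraints for every $Q\subset S^{N-1}$. This includes the negative spherical perceptron and perceptrons with sparse, quantized or low-rank weights. For Rademacher patterns on the cube, \eqref{V} follows from the Berry--Esseen theorem, and Theorem~\ref{thm:bounded} gives a window of $N^{1/2+o(1)}$ in Xu's model.

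The exponential tails connect exact and approximate feasibility. First, above the threshold there are no near-solutions.

\begin{corollary}[Robust infeasibility]
In Theorem~\ref{thm:main}, let the $E_i$ be equal, and let $M\ge(1+\delta)\E T$ with $\delta\in(0,1)$. With probability at least $1-2e^{-cM}$, every $\sigma\in Q$ violates more than $cM$ of the first $M$ constraints. Here $c=c(\theta,\delta)>0$.
\end{corollary}

\begin{proof}
The probability that some point violates at most $j$ constraints is at most $\binom Mj\PP(T\ge M-j)$. For $j\le\delta M/4$, the second factor is at most $2e^{-c'\delta^2M}$. Take $j=\lfloor cM\rfloor$ with $c$ small.
\end{proof}

Second, the capacity threshold implies a threshold for the margin. Let
\[
\mathcal M:=\min_{\sigma\in Q}\max_{i\le M}\dist(\ip{a_i}\sigma,E),
\]
and let $E^{+\delta}$ be the closed $\delta$-neighborhood of $E$.

\begin{corollary}[From capacity to margin]
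Suppose that the problem with $E_i=E^{+\delta}$ is $\theta$-nondegenerate, and let $1\le s\le c\sqrt M$. If $\PP(\mathcal M\le\delta)\ge e^{-s^2}$, then $\PP(\mathcal M\le\delta+Cs/\sqrt M)\ge1-3e^{-s^2}$.
\end{corollary}

\begin{proof}
Let $T$ be the capacity for $E^{+\delta}$, so that $\PP(T\ge M)\ge e^{-s^2}$. Theorem~\ref{thm:main} first gives $\E T\ge M-Cs\sqrt M$, and then
\[
\PP(T\ge M-C's\sqrt M)\ge1-2e^{-s^2}.
\]
For nonempty compact $S\subset Q$, let $p_\delta(S)\le1-\theta$ be the probability that one constraint with set $E^{+\delta}$ excludes all of $S$. By Gaussian isoperimetry and the concavity of $\log\Phi$,
\[
p_{\delta+u}(S)\le\Phi\big(\Phi^{-1}(p_\delta(S))-u\big)\le e^{-cu}p_\delta(S).
\]
Replace each constraint with set $E^{+(\delta+u)}$, in turn, by one that has set $E^{+\delta}$ with probability $e^{-cu}$ and is absent otherwise. Conditioning on the other constraints shows that no replacement increases the probability of feasibility. Hence $\PP(\mathcal M\le\delta+u)\ge\PP(T\ge Z)$, where $Z\sim\mathrm{Bin}(M,e^{-cu})$ is independent of $T$. Take $u=C''s/\sqrt M\le1$ and apply Hoeffding's inequality to $Z$.
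\end{proof}

\subsection{Multilayer Networks}\label{sec:networks}
A tree network has $k$ threshold units that read disjoint blocks of the input. Their outputs feed a nonconstant decoder $f:\{\pm1\}^k\to\{\pm1\}$. Majority gives the tree committee machine, and the product gives the parity machine. See \cite{Sto2} for capacity bounds and \cite{AMZ} for physics predictions.

A sample consists of independent standard Gaussian vectors $a^1,\dots,a^k\in\R^N$ and an independent uniform label $y\in\{\pm1\}$. Weights $\sigma=(\sigma^1,\dots,\sigma^k)$ \emph{fit} the sample if some $s\in f^{-1}(y)$ has $s_l\ip{a^l}{\sigma^l}\ge0$ for every $l$.

\begin{theorem}[Sharp threshold for tree networks]\label{thm:tree}
Let $Q$ be any nonempty compact subset of $(S^{N-1})^k$. Let $T$ be the largest $m$ such that one $\sigma\in Q$ fits the first $m$ of a sequence of independent samples. Then $\E T\le CN$ and \eqref{eq:tail} holds, with $c$ and $C$ depending only on $k$.
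\end{theorem}

The set $Q$ need not be a product, so weight sharing is allowed. The proof is at the end of Section~\ref{sec:proofs}.

\section{Preliminaries}

Besides Hoeffding's inequality and the bounded differences inequality, we use four standard facts. See \cite{BLM} for the first three, \cite{Mau} for the vector contraction inequality, and \cite{TalB} for the fourth.
\begin{itemize}
\item[(F1)] If $Z$ is the supremum of a centered Gaussian process with variances at most one, then $\PP(Z\le\E Z-u)\le e^{-u^2/2}$ for $u\ge0$.
\item[(F2)] If $a$ has independent coordinates in $[-K,K]$ and $S$ lies in the ball of radius $\rho$, then $Z=\sup_{\sigma\in S}\ip a\sigma$ satisfies $\PP(|Z-\E Z|>CK\rho t)\le2e^{-t^2}$.
\item[(F3)] For $1$-Lipschitz functions $\psi_i:\R\to\R$ and a bounded set of vectors $x$, we have $\E\sup_x\sum_i\eps_i\psi_i(x_i)\le\E\sup_x\sum_i\eps_ix_i$. For $1$-Lipschitz $\psi_i:\R^k\to\R$, the same holds with right side $\sqrt2\,\E\sup_x\sum_{i,l}\eps_{il}x_{il}$.
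\item[(F4)] Let $X$ and $Y$ be centered processes on a finite set, with $X$ Gaussian. If $\PP(|Y_\sigma-Y_\tau|>u)\le2\exp\big(-u^2/(4\E(X_\sigma-X_\tau)^2)\big)$ for all $\sigma,\tau,u$, then $\E\sup Y\le C\,\E\sup X$. This is a consequence of the majorizing measure theorem.
\end{itemize}

We begin with the abstract step. Let $\xi_1,\xi_2,\dots$ be independent random constraints. Suppose that each finite family $F$ of constraints is declared feasible or infeasible, measurably and regardless of order. The empty family is feasible, and so is every subfamily of a feasible family. Write $F+\xi$ for the family with $\xi$ added. For a fixed $F$, define
\[
p_i(F):=\PP(F+\xi_i\text{ is infeasible}),\qquad q_{j,n}(F):=\PP(F+\xi_{j+1}+\dots+\xi_{j+n}\text{ is feasible}).
\]
Let $T$ be the largest $m$ for which $\xi_1+\dots+\xi_m$ is feasible.

\begin{proposition}\label{prop:engine}
Assume that $\sum_nq_{j,n}(\emptyset)<\infty$ for all $j$. Assume also that, for some $L,\Lambda\ge1$ and $\alpha\in(0,1]$,
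\begin{equation}\label{eq:dichotomy}
\min\{p_i(F),\,q_{j,n}(F)\}\le L\exp\big(-(n/\Lambda)^\alpha\big)\qquad\text{for all }F,i,j,n.
\end{equation}
Then the following hold, with constants depending only on $L$ and $\alpha$.
\begin{itemize}
\item[(a)] $\Var T\le C\Lambda^2(1+\E T)$.
\item[(b)] If the $\xi_i$ are identically distributed, then $\Var T\le C\Lambda\log^{1/\alpha}(2\Lambda)\,(1+\E T)$.
\item[(c)] If $\alpha=1$, then $\PP(|T-\E T|\ge t)\le2\exp\big(-ct^2/(\Lambda^2(1+\E T+t))\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $m\ge1$ and a feasible family $F$, and put $F^{(s)}:=F+\xi_{m+1}+\dots+\xi_{m+s}$. Let $T_m(F)$ be the first $s\ge0$ at which $F^{(s)}$ is infeasible, and define $T_m$ in the same way for other families. We first bound the loss
\[
D:=T_m(F)-T_m(F+\xi_m)\ge0
\]
caused by the one constraint $\xi_m$.

Let $\eta$ be the right side of \eqref{eq:dichotomy}, and suppose that $\eta<1$. Let $\tau$ be the first $s\ge0$ with $p_m(F^{(s)})>\eta$. This stopping time is finite, and it is independent of $\xi_m$. If $T_m(F+\xi_m)<\tau$, then $\tau\ge1$ and $F^{(\tau-1)}+\xi_m$ is infeasible. This has probability at most $\eta$, by the minimality of $\tau$. Moreover, \eqref{eq:dichotomy} applied to $F^{(\tau)}$ gives $\PP(T_m(F)>\tau+n)\le\eta$. Hence, for all $n$,
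\begin{equation}\label{eq:loss}
\PP(D>n)\le2L\exp\big(-(n/\Lambda)^\alpha\big).
\end{equation}

Now consider the martingale $Z_m:=\E[T\mid\xi_1,\dots,\xi_m]$, and let $F=\xi_1+\dots+\xi_{m-1}$. If $F$ is infeasible, then $Z_m=Z_{m-1}$. If $F$ is feasible, then $T=m-1+T_m(F)-D$, and $T_m(F)$ does not involve $\xi_m$. So, conditionally on $F$,
\[
Z_m-Z_{m-1}=\E D-\E[D\mid\xi_m].
\]
Exactly $T+1$ indices $m$ have $F$ feasible. By orthogonality of the increments,
\[
\Var T\le(1+\E T)\sup_{m,F}\E D^2 .
\]
Part (a) follows from \eqref{eq:loss}.

In the identically distributed case, conditioning on the first new constraint gives $\E T_m(F)=1+\E T_m(F+\xi_m)$. That is, $\E D=1$. Therefore $\E D^2\le n_0+\E[D^2;D>n_0]$ for every $n_0$. The choice $n_0=C\Lambda\log^{1/\alpha}(2\Lambda)$ proves (b).

For (c), Jensen's inequality and \eqref{eq:loss} show that the increments are conditionally subexponential at scale $\Lambda$. So there is $C_1\ge1$ such that, for $|\lambda|\le1/(C_1\Lambda)$,
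\[
\exp\big(\lambda(Z_m-Z_0)-C_1\lambda^2\Lambda^2\min\{m,T+1\}\big)
\]
is a supermartingale. By Fatou's lemma,
\[
\E\exp\big(\lambda(T-\E T)-C_1\lambda^2\Lambda^2(T+1)\big)\le1.
\]
Take $\lambda=t/(2C_1\Lambda^2(1+\E T+t))$. The exponent is then increasing in $T$, and it is at least $\lambda t/2$ when $T\ge\E T+t$. With $-\lambda$ in place of $\lambda$, it is at least $\lambda t/2$ when $T\le\E T-t$. Markov's inequality gives (c).
\end{proof}

To verify \eqref{eq:dichotomy} we need two estimates. The first is the usual symmetrization bound, and it shows that narrow sets die quickly. Put
\[
w_n(S):=\E\sup_{\sigma\in S}\Big\langle n^{-1/2}\sum_{i\le n}\eps_ia_i,\ \sigma\Big\rangle .
\]
For Gaussian rows this equals $w(S)$.

\begin{lemma}\label{lem:narrow}
Assume \eqref{V}, and let $S\subset Q$ be compact and nonempty. The probability that some point of $S$ satisfies $n$ given constraints is at most $\exp\big(-2(\theta\sqrt n-2w_n(S))_+^2\big)$.
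\end{lemma}

\begin{proof}
Let $\psi_i=\min\{1,\dist(\cdot,E_i)\}$ and $Z=\min_{\sigma\in S}\sum_i\psi_i(\ip{a_i}\sigma)$, where the sum is over the $n$ constraints. By \eqref{V}, symmetrization and (F3), we have $\E Z\ge\theta n-2\sqrt n\,w_n(S)$. Changing one row changes $Z$ by at most one. The bounded differences inequality now bounds $\PP(Z=0)$ as claimed.
\end{proof}

The second estimate is Theorem~\ref{thm:hit}, which rests on a comparison inequality. When the inner products are nonnegative and $R$ is their Gram matrix, this inequality is Neeman's theorem \cite{Nee}; see also \cite{IM}. We use his functional. The additional observation is that the covariance inside the functional may differ from that of the process.

\begin{proposition}\label{prop:compare}
Let $\sigma_1,\dots,\sigma_k\in\R^N$ be unit vectors. Let $X$ be a centered Gaussian vector in $\R^k$ whose covariance $R$ satisfies $R_{ii}=1$ and $R_{ij}\ge|\ip{\sigma_i}{\sigma_j}|$. For an $m\times N$ standard Gaussian matrix $A$ and Borel sets $B_i\subset\R^m$,
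\[
\PP(A\sigma_i\in B_i\text{ for all }i)\le\PP\big(X_i\le\Phi^{-1}(\gamma(B_i))\text{ for all }i\big).
\]
\end{proposition}

\begin{proof}
Let $H(y):=\PP(X_i\le y_i\text{ for all }i)$. Let $f_i:\R^m\to(0,1)$ be smooth, with bounded derivatives and with values bounded away from $0$ and $1$. We claim that
\begin{equation}\label{eq:functional}
\E H\Big(\big(\Phi^{-1}(f_i(A\sigma_i))\big)_i\Big)\le H\Big(\big(\Phi^{-1}({\textstyle\int}f_i\,d\gamma)\big)_i\Big).
\end{equation}
The function $u\mapsto H((\Phi^{-1}(u_i))_i)$ is $1$-Lipschitz for the $\ell^1$ norm on $[0,1]^k$. It is nonnegative and equals $1$ at $(1,\dots,1)$. So the proposition follows from \eqref{eq:functional} by approximating $\mathbf 1_{B_i}$ in $L^1(\gamma)$.

We may assume that $R$ is invertible. Otherwise replace $R$ by $(1-\delta)R+\delta I$ and $\sigma_i$ by $(\sqrt{1-\delta}\,\sigma_i,\sqrt\delta\,e_i)\in\R^{N+k}$, and let $\delta\to0$.

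The density $\phi_R$ of $X$ satisfies $y_i\phi_R+\sum_jR_{ij}\partial_j\phi_R=0$. Integrate this over all coordinates except the $i$th, each up to $y_j$. Writing subscripts for the derivatives of $H$, we get
\begin{equation}\label{eq:H}
y_iH_i+H_{ii}=-\sum_{j\ne i}R_{ij}H_{ij}.
\end{equation}
Also $H_{ij}\ge0$ for $i\ne j$.

Let $W_t$ be a matrix Brownian motion with $W_1=A$. Define
\[
U_i(t,x):=\Phi^{-1}\big(\E f_i(x+\sqrt{1-t}\,g)\big),\qquad Y_i(t):=U_i(t,W_t\sigma_i),\qquad v_i:=\nabla_xU_i(t,W_t\sigma_i).
\]
Since $\Phi(Y_i)$ is a martingale, It\^o's formula gives
\[
dY_i=\ip{v_i}{dW_t\,\sigma_i}+\tfrac12Y_i|v_i|^2\,dt .
\]
By \eqref{eq:H}, twice the drift of $H(Y(t))$ equals
\[
\sum_iY_iH_i|v_i|^2+\sum_{i,j}H_{ij}\ip{\sigma_i}{\sigma_j}\ip{v_i}{v_j}
=\sum_{i\ne j}H_{ij}\Big(\ip{\sigma_i}{\sigma_j}\ip{v_i}{v_j}-R_{ij}\frac{|v_i|^2+|v_j|^2}2\Big).
\]
Every term on the right is nonpositive. Thus $H(Y(t))$ is a bounded supermartingale, and comparing $t=1$ with $t=0$ gives \eqref{eq:functional}.
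\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Finite subsets of $Q$ have widths arbitrarily close to $w(Q)$, so we may assume that $Q$ is finite. Write $\hat\sigma=\sigma/|\sigma|$. Then $A\sigma\notin B$ means that $A\hat\sigma$ lies in the complement of $B/|\sigma|$. This complement has measure at most $1-e^{-r^2/2}\le\Phi(r)$. Let $X$ be any centered Gaussian process on $Q$ with unit variances and $\E X_\sigma X_\tau\ge|\ip{\hat\sigma}{\hat\tau}|$. Proposition~\ref{prop:compare} and (F1) give
\[
\PP(AQ\cap B=\emptyset)\le\PP(\sup X\le r)\le\exp\big(-\tfrac12(\E\sup X-r)_+^2\big).
\]
For unit vectors with nonnegative inner products, take $X_\sigma=\ip g\sigma$.

In general, take $X_\sigma=(z+\ip{\hat\sigma}{G\hat\sigma})/\sqrt2$. Here $z$ and the entries of the $N\times N$ matrix $G$ are independent standard Gaussians. With $\rho=\ip{\hat\sigma}{\hat\tau}$, the covariance is $(1+\rho^2)/2\ge|\rho|$, and
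\[
\E(X_\sigma-X_\tau)^2=1-\rho^2\ge\tfrac12\min_\pm|\hat\sigma\pm\hat\tau|^2.
\]
The centered process $Y_\sigma=|\ip g{\hat\sigma}|-\sqrt{2/\pi}$ satisfies $|Y_\sigma-Y_\tau|\le\min_\pm|\ip g{\hat\sigma\pm\hat\tau}|$. So (F4) applies, and $w(Q)\le1+\E\sup Y\le1+C\,\E\sup X$.
\end{proof}

\section{Concentration of the capacity}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions \eqref{S} and \eqref{V} together force $0\notin Q$. Apply Lemma~\ref{lem:narrow} with $S=Q$, and Theorem~\ref{thm:hit} with $B=E_1\times\dots\times E_m$. This gives
\[
\PP(T\ge m)\le e^{-2(\theta\sqrt m-2w)_+^2},\qquad
\PP(T<m)\le e^{-\frac12(c_0w-C_0-\sqrt{2m\log(1/\theta)})_+^2}.
\]
The two bounds on $\E T$ follow. Lemma~\ref{lem:narrow} also gives the summability required by Proposition~\ref{prop:engine}.

Let $F$ be a finite family of constraints, and let $S\subset Q$ be its set of solutions. This set is compact. If it is empty, then $q_{j,n}(F)=0$. If $w(S)\le\theta\sqrt n/4$, then Lemma~\ref{lem:narrow} gives $q_{j,n}(F)\le e^{-\theta^2n/2}$. Otherwise, Theorem~\ref{thm:hit} applied to $S$ with $m=1$ and $B=E_i$ gives
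\[
p_i(F)\le\exp\Big(-\tfrac12\big(c_0\theta\sqrt n/4-C_0-\sqrt{2\log(1/\theta)}\big)_+^2\Big)\le Ce^{-cn}.
\]
So \eqref{eq:dichotomy} holds with $\alpha=1$, and with $L$ and $\Lambda$ depending only on $\theta$. Parts (a) and (c) of Proposition~\ref{prop:engine} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Call a family $F$ of inequalities feasible if its solution cone $\mathcal C(F)$ is not in $\mathcal P$. Summability follows from Wendel's formula, because $\{0\}\in\mathcal P$. Fix $F$ and let
\[
B:=\big\{b\in\R^N:\ \mathcal C(F)\cap\{x:\ip bx\ge0\}\in\mathcal P\big\},
\]
so that $p_i(F)=\gamma(B)$. The inequalities $\ip{a_l}x\ge0$, $l\le n$, imply $\ip bx\ge0$ for every nonnegative combination $b$ of the $a_l$. If some such combination lies in $B$, then adding these $n$ inequalities makes $F$ infeasible.

We now apply Theorem~\ref{thm:hit} to the transposed matrix, whose columns are $a_1,\dots,a_n$, and to the set of nonnegative unit vectors in $\R^n$. This set has nonnegative inner products. Its width is at least $\E|g_+|-\E|g_1|\ge\sqrt{n/2\pi}-1$, where $g_+$ is the positive part of $g$. Hence either $p_i(F)\le e^{-n/100}$, or we may take $r=\sqrt{n/50}$ and conclude that
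\[
q_{j,n}(F)\le\exp\big(-\tfrac12(\sqrt n/4-1)_+^2\big).
\]
This is \eqref{eq:dichotomy} with $\alpha=1$ and universal constants.
\end{proof}

For bounded entries we need a substitute for Theorem~\ref{thm:hit}. As in Nakajima and Sun \cite{NS}, we reserve some coordinates to steer $\ip a\sigma$ into the target. Here one block suffices. We choose $\sigma$ by optimizing against a noisy copy of that block, and the noise level determines where $\ip a\sigma$ lands.

Let $a$ be distributed as in Theorem~\ref{thm:bounded}. We record that, for every bounded set $S$ and either sign,
\begin{equation}\label{eq:cx}
\E\sup_{\sigma\in S}\ip{\pm a}\sigma\ge\frac{\beta(S)}{2K}.
\end{equation}
Indeed, $\E|a_j|\ge1/K$. So the conditional mean of $a_j$ given $\mathbf 1\{a_j>0\}$ is a centered two-valued variable with both values at least $1/(2K)$ in absolute value. It follows that $\pm a_j$ dominates $\eps_j/(2K)$ in the convex order, which gives \eqref{eq:cx}.

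\begin{lemma}\label{lem:steer}
There is $C_1=C_1(\theta,K)$ with the following property. Let $S$ be a compact subset of the unit ball, let $|y|\le1/\theta$, and let $t\ge1$. If $\beta(S)\ge C_1t^3$, then
\[
\PP\big(|\ip a\sigma-y|>\theta/2\text{ for all }\sigma\in S\big)\le8e^{-t^2}.
\]
\end{lemma}

\begin{proof}
At the cost of doubling $C_1$, we may assume that $S$ is finite. Write $\beta=\beta(S)$ and $s=c_1/t^2$. The small constant $c_1\le1$ is fixed in Step 3, and $C_1$ is chosen after it. The other constants in the proof depend only on $\theta$ and $K$.

\emph{Step 1: a block with small norm and large width.}
Let $\sigma^*$ maximize $\ip\eps\sigma$ over $S$. By (F2), $\ip\eps{\sigma^*}\ge\beta/2$ with probability at least $0.9$. Independently, put each coordinate in a set $J$ with probability $s$. Given $\eps$, Markov's and Chebyshev's inequalities show that each of the events
\[
|\sigma^*_J|^2\le10s,\qquad\ip{\eps_J}{\sigma^*_J}\ge s\ip\eps{\sigma^*}-4
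\]
has probability at least $0.9$. We may therefore fix $J$ so that all three events hold with probability at least $0.7$ over $\eps$. Let $S':=\{\sigma\in S:|\sigma_J|^2\le10s\}$. By (F2),
\[
\beta(S'_J)\ge s\beta/2-C .
\]

\emph{Step 2: the other coordinates.}
Let $\sigma'$ maximize $\ip{\eps_J}{\sigma_J}$ over $S'$, with $\eps$ independent of $a$. By Hoeffding's inequality, $|\ip{a_{J^c}}{\sigma'_{J^c}}|\le2Kt$ except with probability $2e^{-t^2}$. So, outside a set of $a_{J^c}$ of probability $4e^{-t^2}$, this bound holds with probability at least $1/2$ over $\eps$. Fix such an $a_{J^c}$. By the pigeonhole principle, there is $z\in[-2Kt,2Kt]$ such that
\[
S'':=\big\{\sigma\in S':|\ip{a_{J^c}}{\sigma_{J^c}}-z|\le\theta/4\big\}
\]
contains $\sigma'$ with probability at least $c/t$. On that event, the suprema of $\ip{\eps_J}{\sigma_J}$ over $S'$ and over $S''$ coincide. Applying (F2) to both suprema gives
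\[
\beta(S''_J)\ge\beta(S'_J)-Ct\ge(c_1C_1/2-C')\,t .
\]
The set $S''$ and the point $z$ do not depend on $a_J$.

\emph{Step 3: steering.}
Let $u\in\{\pm1\}$ satisfy $u|y-z|=y-z$, and let $b:=\E\sup_{\sigma\in S''}u\ip{a_J}{\sigma_J}$. We have $|y-z|\le(1/\theta+2K)t$. By \eqref{eq:cx} and Step 2, a large enough $C_1$ ensures that $b>|y-z|$. Put $\rho:=|y-z|/b\in[0,1)$.

Let $a'$ have the law of $a_J$. Generate $a_J$ from $a'$ by keeping each coordinate with probability $\rho$ and resampling it otherwise. Let $\tau\in S''$ maximize $u\ip{a'}{\tau_J}$. By (F2), except with probability $2e^{-t^2}$,
\[
|u\ip{a'}{\tau_J}-b|\le C\sqrt s\,t .
\]
Given $a'$, the coordinates of $a_J$ are independent, bounded by $K$, and have mean $\rho a'$. By Hoeffding's inequality, except with probability $2e^{-t^2}$,
\[
|\ip{a_J}{\tau_J}-\rho\ip{a'}{\tau_J}|\le C\sqrt s\,t .
\]
Since $\rho ub=y-z$, these bounds give $|\ip{a_J}{\tau_J}-(y-z)|\le2C\sqrt{c_1}$. This is at most $\theta/4$ for small $c_1$. As $\tau\in S''$, we conclude that $|\ip a\tau-y|\le\theta/2$.
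\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $Y=n^{-1/2}\sum_{i\le n}\eps_ia_i$. Given the signs, the coordinates of $Y$ are independent and centered. Symmetrization, (F3) and Hoeffding's inequality give, for every nonempty $S\subset Q$,
\[
w_n(S)\le2\,\E\|Y\|_\infty\,\beta(S)\le C\sqrt{\log N}\,\beta(S).
\]
Let $S$ be the solution set of a feasible family $F$. If $\beta(S)\le c\sqrt{n/\log N}$ with $c$ small, then Lemma~\ref{lem:narrow} gives $q_{j,n}(F)\le e^{-\theta^2n/2}$. Otherwise we use Lemma~\ref{lem:steer} with $t=(\beta(S)/C_1)^{1/3}$, noting that its bound is trivial when $t<1$. This gives
\[
p_i(F)\le8\exp\big(-c'(n/\log N)^{1/3}\big).
\]
So \eqref{eq:dichotomy} holds with $\alpha=1/3$ and $\Lambda=C\log N$. Summability follows from Lemma~\ref{lem:narrow} with $S=Q$. Parts (a) and (b) of Proposition~\ref{prop:engine} give the two claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
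For compact $S\subset Q$, let $q_n(S)$ be the probability that some point of $S$ fits $n$ samples. Let $p(S)$ be the probability that no point of $S$ fits one sample. Write $S^l$ for the projection of $S$ to the $l$th unit. Call $U\subset[k]$ \emph{flexible} if every sign pattern on $U$ extends both to a point of $f^{-1}(1)$ and to a point of $f^{-1}(-1)$. The empty set is flexible, and $[k]$ is not.

\emph{Step 1: sets that are narrow on an inflexible $U$.}
Suppose that the pattern $s\in\{\pm1\}^U$ has no extension with label $y_0$. Then the loss
\[
\mathbf 1\{y=y_0\}\,\min\Big\{1,\Big(\min_{l\in U}s_l\ip{a^l}{\sigma^l}\Big)_+\Big\}
\]
vanishes whenever $\sigma$ fits the sample. Its mean is at least $\theta:=\frac12\Phi(-1)^k$. The proof of Lemma~\ref{lem:narrow}, with the vector form of (F3), gives
\begin{equation}\label{eq:treenarrow}
q_m(S)\le\exp\Big(-2\big(\theta\sqrt m-2\sqrt2\,k\max_{l\in U}w(S^l)\big)_+^2\Big).
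\end{equation}
With $U=[k]$ and $w(Q^l)\le\sqrt N$, this proves $\E T\le CN$ and the summability hypothesis.

Fix $m\ge1$. For $0\le j\le k$, set
\[
R:=\frac{\theta\sqrt m}{6k},\qquad n_j:=k^{k-j}m,\qquad\delta_j:=2\cdot8^{k(k-j)}e^{-\theta^2m/2}.
\]
We will show that
\begin{equation}\label{eq:treegoal}
q_{n_0}(S)\ge\delta_0\quad\Longrightarrow\quad p(S)\le2k\,e^{-R^2/2}.
\end{equation}
Taking $m=\lfloor n/k^k\rfloor$, this gives \eqref{eq:dichotomy} with $\alpha=1$, and the theorem follows from Proposition~\ref{prop:engine}(c).

\emph{Step 2: a maximal set of narrow units.}
Assume that $q_{n_0}(S)\ge\delta_0$. Choose $U\subset[k]$ of the largest size $j$ for which some compact $S'\subset S$ satisfies
\[
q_{n_j}(S')\ge\delta_j,\qquad w\big((S')^l\big)\le R\quad\text{for all }l\in U .
\]
The choice $U=\emptyset$, $S'=S$ is admissible. Since $q_m(S')\ge\delta_j>e^{-\theta^2m/2}$, inequality \eqref{eq:treenarrow} shows that $U$ is flexible. In particular $j<k$. By maximality,
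\begin{equation}\label{eq:treewide}
V\subset S'\text{ compact},\quad q_{n_{j+1}}(V)\ge\delta_{j+1}\quad\Longrightarrow\quad w(V^l)>R\text{ for all }l\notin U .
\end{equation}

\emph{Step 3: prescribing the output of one more unit.}
Let $V\subset S'$ be compact, with $q_{\ell+n_{j+1}}(V)\ge u\ge2\delta_{j+1}$. Fix $l\notin U$ and a sign $s_l$, and let $a^l$ be a fresh Gaussian vector. We claim that, except with probability $2e^{-R^2/2}$ over $a^l$,
\begin{equation}\label{eq:treestep}
q_\ell\big(\{\sigma\in V:s_l\ip{a^l}{\sigma^l}\ge0\}\big)\ge u/4 .
\end{equation}
Let $V_\ell$ be the set of points of $V$ that fit $\ell$ further independent samples. Since $\E\,q_{n_{j+1}}(V_\ell)\ge u$, the event $\mathcal G:=\{q_{n_{j+1}}(V_\ell)\ge\delta_{j+1}\}$ has probability at least $u/2$. On $\mathcal G$, by \eqref{eq:treewide} and (F1), the new half-space misses $V_\ell$ with probability at most $e^{-R^2/2}$. By Markov's inequality, for all $a^l$ outside a set of probability $2e^{-R^2/2}$, the half-space meets $V_\ell$ with conditional probability at least $1/2$ given $\mathcal G$. This proves \eqref{eq:treestep}.

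\emph{Step 4: fitting a sample.}
Reveal the label $y$ and the vectors $a^l$ for $l\in U$. The set $S'$ is covered by the $2^j$ compact pieces
\[
\{\sigma\in S':s_l\ip{a^l}{\sigma^l}\ge0\text{ for all }l\in U\},\qquad s\in\{\pm1\}^U .
\]
One piece $V$ has $q_{n_j}(V)\ge2^{-k}\delta_j=4^k\delta_{j+1}$. As $U$ is flexible, its pattern extends to some $s\in f^{-1}(y)$. Now reveal the remaining $k-j$ vectors one at a time, and apply \eqref{eq:treestep} to each with the sign $s_l$. The hypotheses hold at every step, because $n_j\ge(k-j)n_{j+1}$ and the survival probability stays at least $4\delta_{j+1}$ before the last step. Except with probability $2ke^{-R^2/2}$, the final set has positive survival probability, so it is nonempty. Its points fit the sample. This proves \eqref{eq:treegoal}.
\end{proof}

\end{document}
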